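\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fh}{\mathfrak h}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\reg}{{\rm reg}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Universal families of marked symplectic varieties]
{On the existence of universal families of marked primitive symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

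\begin{abstract}
We extend Markman's theorem on universal families of marked irreducible holomorphic symplectic manifolds to all primitive symplectic varieties with $b_2\geq 5$. The proof uses pseudoholomorphic curves in place of twistor families. It also shows that the universal covering of a moduli stack of locally trivial families of polarized normal non-uniruled varieties is an analytic space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\em primitive symplectic variety} is a normal compact K\"ahler variety $X$ with rational singularities, such that $H^1(X,\mathcal O_X)=0$ and $H^0(X_\reg,\Omega^2)$ is spanned by a symplectic form \cite{BL}. We write $H^2(X,\ZZ)$ for the second cohomology modulo torsion. With the Beauville-Bogomolov-Fujiki pairing it is a lattice of signature $(3,b_2-3)$.

All families $\pi:\X\to B$ in this paper are proper and {\em locally trivial}: near each of its points, $\X$ is the product of an open subset of $B$ and an open subset of the fiber. Fix a lattice $\Lambda$. A {\em marked family} is a family of primitive symplectic varieties together with an isometry of $R^2\pi_*\ZZ$ with the constant local system $\Lambda$. Marked families have a coarse moduli space $\fM_\Lambda$, a possibly non-Hausdorff complex manifold \cite{BL}.

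Let $\Aut_0(X)$ be the group of automorphisms acting trivially on $H^2(X,\ZZ)$. These groups are finite and form a local system $\mathcal Aut_0(\pi)$ in every family (see Section \ref{sec-moduli}). Following Markman, we call two marked families over $B$ {\em equivalent} if one is the twist of the other by an $\mathcal Aut_0(\pi)$-torsor.

\begin{thm}\label{thm-main}
Assume that $\Lambda$ has rank at least $5$. There exists a marked family $\pi:\X\to\fM_\Lambda$ of primitive symplectic varieties, such that every marked family over an analytic space $B$ is equivalent to the pullback of $\pi$ via the classifying morphism $B\to\fM_\Lambda$. This property determines the marked family $\pi$ up to isomorphism. The local system $\mathcal Aut_0(\pi)$ is constant on each connected component of $\fM_\Lambda$.
\end{thm}

Thus the moduli stack over a component $\fM^0$ is $\fM^0\times BG$, where $G=\Aut_0(X)$, and its universal covering is the manifold $\fM^0$. The last statement has a counterpart with no symplectic hypothesis. By a {\em polarization} of a family we mean a section of the relative Picard sheaf which is ample on the fibers.

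\begin{thm}\label{thm-polarized}
Let $\mathcal S$ be a connected analytic Deligne-Mumford stack carrying a polarized family of normal projective varieties which are not uniruled. Assume that the isotropy group of each point acts faithfully on the corresponding fiber. Then the isotropy groups inject into $\pi_1(\mathcal S)$, and the universal covering of $\mathcal S$ is an analytic space.
\end{thm}

For example, the universal covering of each component of the moduli stack of polarized Calabi-Yau manifolds, or of canonically polarized manifolds, is an analytic space, and so the Kuranishi families glue over it.

Markman \cite[Theorem 1.1]{M} proved Theorem \ref{thm-main} for smooth varieties, with no assumption on the rank; see also Looijenga \cite{Lo}. He showed that the obstruction is an element $z$ of the center of $\Aut_0(X)$, which can be computed over one conic in the period domain. It vanishes because the hyperk\"ahler metric provides a twistor family over that conic. Menet \cite{Me} constructed twistor families for orbifolds. For general singularities we rely on the global Torelli theorem of Bakker and Lehn \cite{BL}, which was proved without twistor families and assumes $b_2\geq5$. Remark \ref{rem-rank} gives existence in rank $3$. Our proof does not cover rank $4$.

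Here is an outline. Sections \ref{sec-moduli} and \ref{sec-gerbe} adapt Markman's reduction to singular varieties. The new step is the vanishing of $z$, in Sections \ref{sec-hamiltonian} and \ref{sec-vanishing}. Over the conic we combine a K\"ahler form with the real part of a holomorphic $2$-form to get real symplectic forms in a {\em constant} cohomology class. Parallel transport then shows that $z$ agrees, on any given compact subset of $X_\reg$, with a Hamiltonian diffeomorphism of some closed symplectic manifold. The main estimate bounds the Hofer norm of that diffeomorphism independently of the compact set. If $z\neq1$, such a bound produces a rational curve through a general point of $X$, which is impossible.

The link between Hamiltonian diffeomorphisms of finite order and rational curves on closed symplectic manifolds is due to Polterovich \cite{P}, to Atallah and Shelukhin \cite{AS}, and in general to Bai, Shelukhin, Wilkins and Xu \cite{BSWX}. Proposition \ref{prop-uniruled} is a version for the regular locus of a singular variety. For Theorem \ref{thm-polarized} the closed case would suffice.

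\section{Moduli spaces of marked pairs}\label{sec-moduli}

A function on a complex space is {\em smooth} if it extends smoothly in local embeddings. By {\em the resolution} we mean the functorial one \cite[Theorem 3.45]{Ko}. It is projective over compact sets, is an isomorphism over the regular locus, and commutes with smooth morphisms. Hence holomorphic vector fields lift to it, and it resolves a family over a manifold simultaneously. Holomorphic forms on the regular locus of a space with rational singularities, called {\em reflexive forms}, extend to the resolution \cite{KS}. The second cohomology of such a space injects into that of the resolution, and both have the same first cohomology \cite[Lemma 2.1]{BL}.

Let $\Omega:=\{\ell\in\PP(\Lambda_\CC):(\ell,\ell)=0,\ (\ell,\bar\ell)>0\}$ be the period domain. Fix a connected component $\fM^0$ of $\fM_\Lambda$, parametrizing varieties of dimension $2n$. Let $P:\fM^0\to\Omega$ be the period map, and $\Omega^0$ its image. We suppress markings from the notation. We use the following results.

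\begin{enumerate}
\item[(A)] \cite[Sections 4, 5]{BL} The locally trivial Kuranishi family of a primitive symplectic variety $X$ is universal for each of its fibers, $H^0(X,T_X)=0$, and $P$ is a local isomorphism. The Fujiki relation $\int_Xu^{2n}=c_X(u,u)^n$ holds, with $c_X>0$.
\item[(B)] \cite[Theorems 1.1, 1.2]{BL} In rank at least $5$, the set $\Omega\setminus\Omega^0$ is countable and $P$ is injective over very general periods. So points in one fiber of $P$ are inseparable. If $X$ has a rational $(1,1)$-class of positive square, then $X$ is projective.
\item[(C)] \cite[Proposition 5.22]{BL} Let $\nu:Y\to X$ be a birational morphism of projective primitive symplectic varieties, with $Y$ $\QQ$-factorial and terminal. Then $\nu$ deforms to a morphism of locally trivial families over the locally trivial Kuranishi space of $X$.
\item[(D)] Let $Y$ be marked, projective, $\QQ$-factorial and terminal, with $b_2\geq5$, and let $w$ lie in the positive cone of $NS(Y)_\RR$. Then $w$ is nef and big on another such marked variety $Y'$, with the same period and in the same component.
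\end{enumerate}
Statement (D) combines three results. Reflections in prime exceptional divisors are monodromy Hodge isometries, and they move $w$ into the closed movable cone \cite[Theorem 1.6 and Section 5]{LMP}. A big class in that cone is nef on a small $\QQ$-factorial modification \cite{BCHM}. Such a modification is inseparable from $Y$ \cite[Theorem 6.16]{BL}.

Given a marked family $\X\to B$ over a manifold, let $d_x$ be the differential along the fibers. Let $\C$ be the inverse image on $\X$ of the sheaf of smooth real functions on $B$. Then $H^2(\X,\C)=C^\infty(B,\Lambda_\RR)$.

\begin{lem}\label{lem-kahler}
Let $t\mapsto w_t\in H^{1,1}(X_t,\RR)$ be smooth, with $w_{t_0}$ K\"ahler. For $t$ near $t_0$, the class $w_t$ is represented by a K\"ahler form $d_xd_x^c\varphi_i$, where the $\varphi_i$ are smooth functions on open sets covering $X_{t_0}$ in $\X$, and each $\varphi_i-\varphi_j$ is locally the imaginary part of a smooth fiberwise holomorphic function. In particular, being K\"ahler is an open condition on pairs $(t,w)$.
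\end{lem}

\begin{proof}
Let $\mathcal O^\infty$ be the sheaf of smooth fiberwise holomorphic functions. After shrinking $B$, the section $w$ is a $C^\infty(B)$-linear combination of holomorphic sections of the Hodge bundle $F^1$. These vanish in $H^2(\X,\mathcal O_\X)$, so $w$ vanishes in $H^2(\X,\mathcal O^\infty)$. Hence $w$ comes from $H^1(\X,\mathcal O^\infty/\C)$. The imaginary part embeds $\mathcal O^\infty/\C$ in the sheaf of smooth functions, and a partition of unity gives the $\varphi_i$. After adding one global smooth function, they are strictly plurisubharmonic on $X_{t_0}$, and hence on nearby fibers. For the last assertion, include $w$ among the parameters.
\end{proof}

Part (a) of the next lemma is Huybrechts' argument \cite[Theorem 4.3]{H}.

\begin{lem}\label{lem-limit}
Let $\Y_1,\Y_2$ be marked families over a manifold $B$. Let $f_k$ be marked isomorphisms between their fibers over points $t_k\to t$, and let $Y_1,Y_2$ be the fibers over $t$. A subsequence of the graphs of the $f_k$ converges to a cycle $\Gamma$ in $Y_1\times Y_2$. Every such limit has the following properties.
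\begin{enumerate}
\item[(a)] Exactly one component of $\Gamma$ dominates a factor. It has multiplicity one and is the graph of a bimeromorphic map $f$.
\item[(b)] Let $\nu_i:Y_i\to X_i$ be bimeromorphic morphisms to primitive symplectic varieties. Assume that some $w\in\Lambda_\RR$ is the pullback of a K\"ahler class from both $X_1$ and $X_2$. Then $(\nu_1\times\nu_2)_*\Gamma$ is the graph of an isomorphism $X_1\to X_2$, compatible with the embeddings $H^2(X_i,\ZZ)\subset\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The identity
\begin{equation}\label{eq-cycle}
\int_\Gamma(p_1^*u+p_2^*u')^{2n}=\int_{Y_1}(u+u')^{2n},\qquad u,u'\in\Lambda_\CC,
\end{equation}
holds for each graph in place of $\Gamma$. By Lemma \ref{lem-kahler} the graphs have bounded volume. So a subsequence converges \cite{Bi}, and (\ref{eq-cycle}) holds for the limit.

(a) By (\ref{eq-cycle}), $\Gamma$ has degree one over each factor, and $\int_\Gamma p_1^*\bar\sigma^np_2^*\sigma^n\neq0$ for the class $\sigma$ of the symplectic form. Only a component dominating both factors can contribute to this integral.

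(b) Let $\beta_1,\beta_2$ be the pullbacks of $w$ from the two factors to a K\"ahler resolution $\widehat\Gamma$ of the graph of $f$. They are nef and have the same volume $v>0$. The Khovanskii-Teissier inequalities give $(\beta_1+\beta_2)^{2n}\geq2^{2n}v$, with equality only if $\beta_1=\beta_2$ \cite{FX}. By (\ref{eq-cycle}), $2^{2n}v$ is the volume of the whole cycle $(\nu_1\times\nu_2)_*\Gamma$. So this cycle has no other component, and $\beta_1=\beta_2$. The fibers of $\widehat\Gamma\to X_1$ are therefore contracted in $X_2$, and conversely. By normality, $f$ induces an isomorphism $X_1\to X_2$.

For $u\in H^2(X_1,\RR)$ and $u'\in H^2(X_2,\RR)$, the Fujiki relation and (\ref{eq-cycle}) show that $u+f^*u'$ and $u+u'$ have the same square. So $u'-f^*u'$ is isotropic and orthogonal to $H^2(X_1,\RR)$. The orthogonal complement of the latter is negative definite, so $f^*u'=u'$.
\end{proof}

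Let $\X_1,\X_2$ be marked families over an open set $V\subset\Omega^0$, with fibers in $\fM^0$, whose period maps are the inclusion. Let $\mathcal I\to V$ be the space of marked isomorphisms between their fibers. It is \'etale over $V$, by (A). If $\X_1=\X_2$, it is also proper, by Lemma \ref{lem-limit}(b). So $\mathcal Aut_0(\pi)$ is a local system of finite groups. For this deformation invariance in the singular case see Denisi and Onorati \cite{DO}. Let $G$ be the common group $\Aut_0(X)$ of the members of $\fM^0$.

The next proof uses Markman's observation that $G$ acts freely on limit cycles \cite[Section 3]{M}.

\begin{lem}\label{lem-extension}
Assume that $V$ is simply connected, and let $V'$ be the image of $\mathcal I$. Then $V\setminus V'$ is contained in a proper analytic subset, and the marked families $\X_1$ and $\X_2$ are isomorphic over $V'$.
\end{lem}

\begin{proof}
The set $V'$ is dense by (B), and $\mathcal I\to V'$ is a principal $G$-bundle. Consider the relative cycle space of $\X_1\times_V\X_2\to V$. The graphs of isomorphisms are the cycles which are finite of degree one over both factors. They form a Zariski open subset, in which $\mathcal I$ is open and closed. So the closure $\D$ of $\mathcal I$ is a union of irreducible components, and $\D\setminus\mathcal I$ is analytic of smaller dimension. By Lemma \ref{lem-limit}, $\D\to V$ is proper. The first assertion follows, and $\D/G\to V$ is a proper modification.

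The group $G$ acts freely on $\D$, by Lemma \ref{lem-limit}(a), since $fg=f$ implies $g=1$ when $f$ is bimeromorphic. The modification is an isomorphism outside an analytic subset $S\subset V$ of codimension at least two. As $V\setminus S$ is simply connected, the principal bundle $\D\to\D/G$ is trivial over it. So $\mathcal I$ is trivial over $V'\setminus S$, and hence over $V'$.
\end{proof}

Let $Gr_+$ be the Grassmannian of positive definite three dimensional subspaces $W\subset\Lambda_\RR$, and let $Q_W:=\Omega\cap\PP(W_\CC)$ be the conic of $W$. The inclusion $Q_W\to\Omega$ is a homotopy equivalence \cite[Lemma 4.1]{M}. Hence the space of pairs $(\ell,w)$, with $\ell\in\Omega$ and $w\in\Lambda_\RR\cap\ell^\perp$ of square $1$, has two components. Let $\F$ be the one containing the unit K\"ahler classes of members of $\fM^0$. The map $q:\F\to Gr_+$, sending $(\ell,w)$ to $\Re(\ell)+\RR w$, has fiber $Q_W$ over $W$. Write its points as $(t,w_t)$. Then $t\mapsto w_t$ is a diffeomorphism of $Q_W$ with the unit sphere of $W$.

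\begin{lem}\label{lem-conic}
There exist $W\in Gr_+$ and a holomorphic section $\kappa:Q_W\to\fM^0$ of $P$, such that $w_t$ is a K\"ahler class on $\kappa(t)$ for every $t\in Q_W$.
\end{lem}

\begin{proof}
Let $\N$ be the space of pairs consisting of a point of $\fM^0$ and a unit K\"ahler class on it. The map $\N\to\F$ is a local homeomorphism by Lemma \ref{lem-kahler}, and is injective by (B) and Lemma \ref{lem-limit}(b). We regard $\N$ as an open subset of $\F$. It suffices to show that $q(\F\setminus\N)$ is meager.

{\em Step 1: general periods.} Identify $\mathfrak{so}(\Lambda_\QQ)$ with $\wedge^2\Lambda_\QQ$. For a proper Lie subalgebra $\fh$, set $S_\fh:=\{\ell\in\Omega:\ell\wedge\bar\ell\subset\fh_\CC\}$. Call $\ell$ {\em general} if it lies in no $S_\fh$. General periods lie in $\Omega^0$, since the omitted periods have maximal Picard rank \cite[Theorem 1.1]{BL}. Let $X$ have a general period, and let $S\subset X$ be a subvariety of dimension $k>0$. The polynomial $u\mapsto\int_Su^k$ is a Hodge tensor, so it is invariant under $\mathfrak{so}(\Lambda_\QQ)$. It is therefore a positive constant on the unit vectors of the positive cone. On a normal compact K\"ahler variety, a nef class with positive volume on every subvariety is K\"ahler \cite[Section 2.4, Theorem 2.29]{DHP}. So the K\"ahler cone is both open and closed in the positive cone. Hence $\N$ contains all $(\ell,w)\in\F$ with $\ell$ general.

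{\em Step 2: rational periods.} Let $(\ell,w)\in\F$ with $\ell\in\Omega^0$. Assume that the plane $\Re(\ell)$ is rational and that $w$ lies in no proper rational subspace of its orthogonal complement. We claim that $(\ell,w)\in\N$.

A member $X$ of $\fM^0$ with period $\ell$ is projective. Let $\nu:Y\to X$ be a $\QQ$-factorial terminalization \cite{BCHM}, so that $\Lambda\subset\Lambda_Y:=H^2(Y,\ZZ)$. Choose $Y'$ as in (D). By the base point free theorem for $\RR$-divisors, $w$ is the pullback of an ample class via a birational morphism $\nu':Y'\to X'$ to a primitive symplectic variety. The subspace $H^2(X',\CC)$ of $\Lambda_{Y,\CC}$ is rational and contains $\ell$ and $w$. So it contains $\Lambda$.

Choose $(\ell_1,w_1)\in\F$ close to $(\ell,w)$ with $\ell_1$ general. By (C), $\nu$ and $\nu'$ deform to morphisms $Y_1\to X_1$ and $Y_1'\to X_1'$ with period $\ell_1$. The class $w_1$ is K\"ahler on $X_1$ by Step 1, and on $X_1'$ by Lemma \ref{lem-kahler}. The varieties $Y_1$ and $Y_1'$ are inseparable, by (B). Lemma \ref{lem-limit}(b) gives an isomorphism $X_1\cong X_1'$ compatible with the embeddings in $\Lambda_Y$. So $H^2(X',\ZZ)=\Lambda$ and $X'$ belongs to $\fM^0$, proving the claim.

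Fix a nonzero $\lambda\in\Lambda$ and set $\F_\lambda:=\{(\ell,w)\in\F:\ell\perp\lambda\}$. The pairs just considered are dense in $\F_\lambda$, so $\F_\lambda\setminus\N$ is closed and nowhere dense in $\F_\lambda$. Over the dense open set of those $W$ not orthogonal to $\lambda$, the map $q:\F_\lambda\to Gr_+$ is a double covering, since $w$ must be proportional to the projection of $\lambda$ to $W$. So $q(\F_\lambda\setminus\N)$ is meager.

{\em Step 3: the remaining periods.} Let $\ell=\CC\sigma\in S_\fh$ satisfy $\ell^\perp\cap\Lambda=0$. We show that $S_\fh$ has real codimension at least $4$ at $\ell$. This completes the proof, since there are countably many $\fh$ and the fibers of $q$ have real dimension $2$.

The algebra $\fh_\CC$ is graded by the adjoint action of $\sigma\wedge\bar\sigma$. Linearizing the equations of $S_\fh$ at $\ell$ gives the space $T:=\{u\in H^{1,1}:\bar\sigma\wedge u\in\fh_\CC\}$. Suppose that $T$ has complex codimension at most $1$ in $H^{1,1}$. As $\dim H^{1,1}\geq3$, some $u\in T$ is not isotropic. For $u'\in T$, the bracket $[\bar\sigma\wedge u,\sigma\wedge\bar u']$ shows that $u\wedge\bar u'\in\fh_\CC$. This element preserves $T$, and applying it to $u$ gives $\bar u'\in T$. Hence $T=\bar T$, and $E:=\ell+\bar\ell+T$ is $\fh$-invariant. Every $\fh$-invariant line lies in $E^\perp$, as one sees by applying $\sigma\wedge\bar\sigma$, $\sigma\wedge T$ and $\bar\sigma\wedge T$. So $E^\perp$ is either zero or the unique invariant line. Such a line would be rational and orthogonal to $\ell$, which is excluded. Thus $T=H^{1,1}$. Then $\sigma\wedge T$ and $\bar\sigma\wedge T$ generate $\mathfrak{so}(\Lambda_\CC)$, a contradiction.
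\end{proof}

\section{The gerbe of local universal families}\label{sec-gerbe}

Fix $W$ and $\kappa$ as in Lemma \ref{lem-conic}, and set $Q:=Q_W$. The complement of $\Omega^0$ in $\Omega$ is closed and countable, and $\dim_\RR\Omega\geq6$. By general position, $Q\to\Omega^0$ induces isomorphisms on $\pi_1$ and $\pi_2$. So $\Omega^0$ is simply connected, and restriction to $Q$ is an isomorphism on $H^2$ with constant coefficients.

Choose a Riemannian metric on $\Omega^0$. Cover $\fM^0$ by bases $U_i$ of marked Kuranishi families $\X_i$, such that $P$ maps $U_i$ isomorphically onto a strongly convex ball $V_i$. By Lemma \ref{lem-extension}, each finite intersection $U_{i_0\dots i_k}$ maps isomorphically onto an open subset of $V_{i_0\dots i_k}$ containing the complement of a nowhere dense analytic subset. So the two coverings have the same nerve $N$, and all nonempty finite intersections are connected. The nerve is homotopy equivalent to $\Omega^0$.

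\begin{lem}\label{lem-local-systems}
All local systems on $\fM^0$ are constant.
\end{lem}

\begin{proof}
A local system is constant on each $U_i$, with constant transition maps. So it is given by a local system on the simply connected complex $N$.
\end{proof}

Lemma \ref{lem-extension} provides marked isomorphisms $f_{ij}:\X_j\to\X_i$ over $U_{ij}$. They induce isomorphisms between the groups of marked automorphisms of the $\X_i$, which satisfy the cocycle condition up to inner automorphisms. Since $N$ is simply connected, we can identify all these groups with $G$ so that the induced automorphisms are inner. After composing with elements of $G$, the $f_{ij}$ are $G$-equivariant. Then $f_{ij}f_{jk}f_{ik}^{-1}$ is a cocycle with values in the center $Z$ of $G$. Denote its class by
\[
[\mathbb G]\in H^2(N,Z)=H^2(\Omega^0,Z)\cong H^2(Q,Z).
\]
This is the class of Markman's gerbe. If it vanishes, we can correct the $f_{ij}$ by elements of $Z$ and glue the $\X_i$ equivariantly.

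Choose a coordinate $t$ on $Q$ with $w_\infty=-w_0$. The class $[\mathbb G]$ vanishes on the complement of a point. So the families $\kappa^*\X_i$ glue to marked families with $G$-action
\[
\X^+\to Q\setminus\{\infty\},\qquad \X^-\to Q\setminus\{0\}.
\]
Their local $G$-equivariant marked isomorphisms form a $Z$-torsor over $Q\setminus\{0,\infty\}$. Let $z\in Z$ be its monodromy. If $z=1$, then $\X^+$ and $\X^-$ glue equivariantly, and $[\mathbb G]=0$.

\section{Hamiltonian automorphisms and rational curves}\label{sec-hamiltonian}

The {\em Hofer norm} $\|\phi\|$ of a Hamiltonian diffeomorphism is the infimum of $\int_0^1(\max H_\tau-\min H_\tau)\,d\tau$ over the compactly supported Hamiltonians generating it.

Let $\Theta$ be a closed $2$-form on the total space of a submersion over a real surface, whose restriction $\alpha_t$ to each fiber is symplectic. The $\Theta$-orthogonal complement of the fibers is a connection, whose parallel transport is symplectic where defined. Evaluating $\Theta$ on the horizontal lifts of the coordinate vector fields $\partial_{t_1},\partial_{t_2}$ gives the {\em curvature} $R$. For a region $D$ of the base set
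\[
\|R\|_D:=\int_D\Big(\sup_{\text{fiber over }t}|R|\Big)\,dt_1dt_2.
\]
This does not depend on the coordinates. We recall the standard curvature identity.

\begin{lem}\label{lem-curvature}
Let $\gamma_r$, $r\in[0,1]$, be a smooth family of piecewise smooth paths with common endpoints, sweeping out $D$ once. Assume that the parallel transports $\psi_r$ along them are defined on the whole initial fiber. For each compact subset $K$ of that fiber, there is a compactly supported Hamiltonian diffeomorphism $\phi$ of the final fiber, such that $\phi\psi_0=\psi_1$ on $K$ and $\|\phi\|\leq2\|R\|_D$.
\end{lem}

\begin{proof}
Pull $\Theta$ back by the map sending $(r,\tau,x)$ to the transport of $x$ along $\gamma_r|_{[0,\tau]}$. The result has the form $\alpha+dr\wedge\mu+R'dr\wedge d\tau$. Here $\alpha$ is the form on the initial fiber, $\mu$ is a relative $1$-form vanishing at $\tau=0$, and $R'$ is the curvature in the coordinates $(r,\tau)$. Closedness gives $\partial_\tau\mu=d_xR'$. So $\partial_r\psi_r$ is Hamiltonian on the image of $\psi_r$, with Hamiltonian $\pm(\int_0^1R'd\tau)\circ\psi_r^{-1}$. Multiply this function by a cutoff equal to $1$ near $\psi_r(K)$.
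\end{proof}

We need one fact from Gromov-Witten theory \cite{FO,HS}. Let $M$ be a closed symplectic manifold, and let $\tilde J$ be an almost complex structure on $\PP^1\times M$, tamed by a symplectic form which is deformation equivalent to a product form. Then {\em every point lies on a $\tilde J$-holomorphic stable map of genus zero in the class $[\PP^1\times{\rm pt}]$}. Indeed, the invariant counting these maps equals $1$ for a product structure, and it is deformation invariant.

\begin{prop}\label{prop-uniruled}
Let $(X,\omega)$ be a normal compact K\"ahler variety, and let $z\neq1$ be an automorphism of finite order $m$ preserving $\omega$. Assume that there is a constant $C$ with the following property. For each $z$-invariant open set $V\Subset X_\reg$, there are an open symplectic embedding $\psi$ of $(V,\omega)$ in a closed symplectic manifold $M$, and a Hamiltonian diffeomorphism $\phi$ of $M$, such that $\phi\psi=\psi z$ and $\|\phi\|<C$. Then $X$ is uniruled.
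\end{prop}

\begin{proof}
Let $U$ be the complement in $X_\reg$ of the fixed locus of $z$. Fix $x\in U$, and exhaust $U$ by invariant open sets $x\in V_1\Subset V_2\Subset\cdots$. We find a rational curve through $x$.

{\em Step 1.} For each $k$ we construct a connected open set $S_k\subset\PP^1$ and a proper nonconstant holomorphic map $u_k:S_k\to V_k$, passing through $x$, of area at most $mC$.

Apply the hypothesis to $V_{k+2}$ and identify this set with its image in $(M,\omega_M)$. Let $H_\tau$ be a $1$-periodic Hamiltonian generating $\phi$, with flow $\phi_\tau$ and with $\int_0^1(\max H_\tau-\min H_\tau)\,d\tau<C$. Choose compatible almost complex structures $J'_\tau$ on $M$, $\tau\in\RR$, which satisfy $J'_{\tau+1}=\phi^*J'_\tau$ and equal the complex structure of $X$ on $V_{k+1}$. This is possible since $\phi=z$ is holomorphic there. The structures $J_\tau:=\phi_{\tau*}J'_\tau$ are $1$-periodic.

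For $L>0$, let $\beta(s)$ equal $1$ for $|s|\leq L$, vanish for $|s|\geq L+1$, and be monotone on the two remaining intervals. Let $J_{s,\tau}$ be compatible structures which equal $J_\tau$ for $|s|\leq L$ and are constant for $|s|\geq L+1$. Consider the Floer equation
\[
\partial_su+J_{s,\tau}\big(\partial_\tau u-\beta(s)X_{H_\tau}(u)\big)=0
\]
on the cylinder $\RR\times\RR/\ZZ\subset\PP^1$. By Gromov's graph construction \cite[Section 8.1]{MS}, its solutions are the holomorphic sections for an almost complex structure $\tilde J$ on $\PP^1\times M$ of the kind considered above, for which the projection to $\PP^1$ is holomorphic. Take a stable map through $((0,0),x)$. It consists of the graph of a solution $u$ and of spheres $v_j$ in fibers. The total $\omega_M$-area is zero, so the energy identity gives
\[
\int|\partial_su|^2+\sum_j\int v_j^*\omega_M\ \leq\ \Big|\int\beta'(s)H_\tau(u)\,ds\,d\tau\Big|\ <\ C.
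\]
If a nonconstant $v_j$ passes through $((0,0),x)$, we restrict it to a component of $v_j^{-1}(V_k)$ and are done.

Otherwise $u(0,0)=x$. Set $v(s,\tau):=\phi_\tau^{-1}u(s,\tau)$ on $[-L,L]\times\RR$. Then
\[
\partial_sv+J'_\tau\partial_\tau v=0,\qquad v(s,\tau+1)=\phi^{-1}v(s,\tau).
\]
There are $s_-\in[-L,-L/2]$ and $s_+\in[L/2,L]$ with $\int_0^1|\partial_\tau v(s_\pm,\tau)|^2d\tau\leq2C/L$. The metrics used here do not depend on $L$. Each arc $v(s_\pm,[0,1])$ joins a point to its image under $\phi^{-1}$, and $\phi$ has no fixed point in the compact set $\overline V_{k+1}$. For large $L$ these short arcs therefore miss $\overline V_k$. By invariance, so do the lines $v(s_\pm,\RR)$. On the open set $v^{-1}(V_k)\cap((s_-,s_+)\times\RR)$, the map $v$ is holomorphic and $m$-periodic in $\tau$. It descends to a proper map from an open subset of the cylinder $\RR\times\RR/m\ZZ$ to $V_k$, of area at most $mC$. Let $S_k$ be the component containing $(0,0)$. It is not compact, so the proper map on it is not constant.

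{\em Step 2.} By Bishop's compactness theorem \cite{Bi}, a subsequence of the currents $u_{k*}[S_k]$ converges on $U$ to an effective analytic $1$-cycle $T$ of finite area. The supports converge locally in the Hausdorff sense, so $x\in|T|$. By Bishop's extension theorem, the closure of $|T|$ in $X$ is a compact curve. We claim that each of its components is rational.

If not, there is a connected open set $S$, relatively compact in the smooth part of $|T|\subset U$, with closed compactly supported $1$-forms $\mu_1,\mu_2$ satisfying $\int_S\mu_1\wedge\mu_2=1$. Let $p:\mathcal T\to\overline S$ be a thin normal disc bundle in $U$, meeting $|T|$ only in its zero section. For large $k$, the image of $u_k$ avoids the bounding sphere bundle. Hence the forms $u_k^*p^*\mu_i$ on $u_k^{-1}(\mathcal T)$ extend by zero to smooth closed forms on $\PP^1$. Their wedge product has integral zero. But these integrals converge to the multiplicity of $T$ along $S$, which is positive. This contradiction proves the claim.
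\end{proof}

\section{Vanishing of the class of the gerbe}\label{sec-vanishing}

We return to the notation of Section \ref{sec-gerbe}. A {\em global} form is a pair of $Z$-invariant forms on $\X^+_\reg$ and $\X^-_\reg$ which correspond under the local equivariant isomorphisms. By Lemma \ref{lem-kahler}, averaging over $Z$, and a partition of unity on $Q$, there is a global relative form $\omega_t$ which is K\"ahler of class $w_t$ on each fiber and has local potentials as in that lemma.

Set $a:=w_0$ and $\epsilon(t):=(a,w_t)$. Locally on $Q$, let $\sigma=\sigma_t$ be a holomorphic family of holomorphic symplectic forms on the fibers. There is a smooth function $c(t)$ with $a=\epsilon(t)w_t+\Re(c(t)[\sigma_t])$. We get the global relative form
\[
\alpha_t:=\epsilon(t)\omega_t+\Re(c(t)\sigma_t),
\]
whose class is $a$ for all $t$. Write $\Re(c\sigma)=s\Sigma$, where $s:=|c|$. The square of $a-\epsilon w_t$ is $1-\epsilon^2$. So $s$ vanishes only at the {\em poles} $0$ and $\infty$, and near a pole it is comparable to the distance from that pole.

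If $I$ is the complex structure and $Y$ is tangent to $X_{t,\reg}$, then $\alpha_t(Y,IY)=\epsilon\,\omega_t(Y,IY)$. So $\alpha_t$ is symplectic when $\epsilon\neq0$. It is also symplectic when $\epsilon=0$, since then $c\neq0$.

Call a $1$-form on $\X^\pm_\reg$ {\em admissible} if, near every point of $\X^\pm$, it is a finite sum $\Re\sum g_k\lambda_k$ with $g_k$ smooth functions and $\lambda_k$ reflexive $1$-forms. We use the same term for relative forms. Smooth forms are admissible, and admissible forms extend smoothly to the resolution.

\begin{lem}\label{lem-theta}
There is a global $2$-form $\Theta$ which restricts to $\alpha_t$ on every fiber and which, near every point of $\X^\pm$, is the differential of an admissible $1$-form.
\end{lem}

\begin{proof}
The quotients $\X^\pm/Z$ glue to a space $\Y$ over $Q$. Its fibers have $H^1=0$, and $H^3(Q,\RR)=0$. By the Leray spectral sequence, $a$ extends to a class in $H^2(\Y,\RR)$. Represent that class by a \v Cech cocycle $(c_{ijk})$, and let $\rho_i$ be a subordinate partition of unity by invariant smooth functions. The forms $\sum_{j,k}c_{ijk}\rho_jd\rho_k$ differ on overlaps by differentials of smooth functions. Their differentials define a global form $\Theta_0$, with class $a$ on each fiber.

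We claim that locally $\sigma=d_x\lambda$ for a relative reflexive $1$-form $\lambda$, and that two such primitives differ locally by $d_x$ of a holomorphic function. Let $r$ be the resolution, and let $\mathcal Z^1$ be the sheaf of $d_x$-closed relative holomorphic $1$-forms on it. As the singularities are rational, $R^1r_*\mathcal O=0$ and $R^1r_*\CC=0$. The second vanishing gives the assertion about differences. The first embeds $R^1r_*\mathcal Z^1$ in $R^2r_*\CC\otimes\pi^{-1}\mathcal O_Q$. The obstruction to finding $\lambda$ lies in $R^1r_*\mathcal Z^1$, and it vanishes because the class of $\sigma_t$ is pulled back from $X_t$.

Let $B\subset Q$ be a small disc, and let $\mathcal A$ be the sheaf of smooth real functions on the family $\X_B$ over it. By the claim and Lemma \ref{lem-kahler}, the relative form $\alpha_t-\Theta_0$ has admissible local primitives whose differences are sections of $d_x\mathcal A\cong\mathcal A/\C$. The class of this cocycle in $H^1(\X_B,\mathcal A/\C)=H^2(\X_B,\C)$ is the function $t\mapsto[\alpha_t]-a=0$. So the primitives can be corrected to one admissible relative primitive over $B$. Using local product structures and a partition of unity, extend it to an admissible $1$-form $\mu_B$ on $\X_B$, and average over $Z$. Set $\Theta:=\Theta_0+d\sum_B\chi_B\mu_B$, where $\chi_B$ is a partition of unity on $Q$.
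\end{proof}

The estimates below are made in relatively compact parts of finitely many product charts $U\times B$, with $U\subset\CC^d$ and coordinates $x_1,\dots,x_d$. For a relative reflexive $1$-form $\lambda$, let $\sigma^{-1}\lambda$ be the vertical vector field whose contraction with $\sigma$ is $\lambda$. By normality it is holomorphic on all of $U\times B$. Likewise, the pairing of a reflexive $1$-form with a holomorphic vector field is a holomorphic function on $U\times B$, and so is bounded.

\begin{lem}\label{lem-loj}
Given $\lambda$, there are $C>0$ and $e\in(0,1]$ with the following property. For each point $p$ and each $s\in(0,1]$, there is a form $y=\sum y_idx_i$ with constant coefficients, such that
\[
|y|\leq Cs^{e-1},\qquad|\sigma^{-1}(\lambda-y)(p)|\leq Cs^e
\]
in the Euclidean norms of $\CC^d$.
\end{lem}

\begin{proof}
We first show that, for each $p=(x,t)$, some $y$ satisfies $\sigma^{-1}(\lambda-y)(p)=0$. This expresses Kaledin's description of the symplectic leaves \cite{Ka}, and we include an argument. Let $\zeta$ be a germ of a holomorphic vector field on $X_t$ vanishing at $x$. Its flow lifts to the resolution and acts on the projective fiber over $x$, preserving an ample line bundle. By Borel's fixed point theorem, the lift of $\zeta$ vanishes at a point of that fiber. As $\lambda$ extends to the resolution, $\lambda(\zeta)(x)=0$. So for arbitrary $\zeta$ the number $\lambda(\zeta)(x)$ is a linear function of $\zeta(x)\in\CC^d$. Extend it to a linear form $y$. Then $(\lambda-y)(\sigma^{-1}dx_i)$ vanishes at $p$ for all $i$. By skew-symmetry, $\sigma^{-1}(\lambda-y)(p)=0$.

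Now set $g(p,s):=\min_y\big(s^2|y|^2+|\sigma^{-1}(\lambda-y)(p)|^2\big)$. This is continuous in $p$ and decreases to zero as $s\to0$. Let $p$ range over a compact semianalytic set. By Dini's theorem, $\max_pg(p,s)\to0$. This maximum is a subanalytic function of $s$, so it is $O(s^{2e})$ for some $e>0$, by the \L ojasiewicz inequality.
\end{proof}

Let $D$ be a small closed round disc centered at $\infty$, on which $\epsilon\leq-1/2$. Let $R$ be the curvature of $\Theta$ on the regular locus.

\begin{lem}\label{lem-estimates}
\begin{enumerate}
\item[(a)] Parallel transport along any path in $Q\setminus\{0,\infty\}$ is defined on the whole regular locus of the initial fiber.
\item[(b)] $\|R\|_Q$ is finite.
\item[(c)] There is a constant $C_0$ with the following property. For every compact set $K\subset\X^-_\reg|_D$, there is a smooth closed $2$-form $\Theta_K$ on the resolution of $\X^-|_D$, which is symplectic on the fibers, equals $\Theta$ near $K$, and has curvature $R_K$ with $\|R_K\|_D\leq C_0$.
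\end{enumerate}
\end{lem}

\begin{proof}
We begin with linear algebra. Let $\alpha=\pm h+s\Sigma$, where $h$ is a positive $(1,1)$-form, $s>0$, and $\Sigma$ is the real part of a $(2,0)$-form. For a covector $\theta$ define $\theta^\sharp$ by $\iota_{\theta^\sharp}\alpha=\theta$. Since $\alpha(Y,IY)=\pm|Y|_h^2$, we have $|\theta^\sharp|_h\leq|\theta|_h$. Suppose that $\theta_j=\theta_j'+\iota_{\xi_j}\Sigma$, for $j=1,2$. Then
\begin{equation}\label{eq-sharp}
\theta_j^\sharp=s^{-1}\xi_j+(\theta_j'\mp s^{-1}\iota_{\xi_j}h)^\sharp.
\end{equation}
Expanding, we get
\begin{equation}\label{eq-linear}
|\alpha(\theta_1^\sharp,\theta_2^\sharp)|\leq s^{-1}|\Sigma(\xi_1,\xi_2)|+4m_1m_2,\qquad m_j:=|\theta_j'|_h+s^{-1}|\xi_j|_h.
\end{equation}

In a product chart let $\partial_1,\partial_2$ be the real coordinate fields of the base, and let $\theta_j$ be the restriction of $\iota_{\partial_j}\Theta$ to the fibers. By Lemma \ref{lem-theta}, $\theta_j=\Re\sum_kg_{jk}\lambda_k$ is admissible and $\Theta(\partial_1,\partial_2)$ is bounded. The horizontal lifts are $\partial_j-\theta_j^\sharp$, and
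\begin{equation}\label{eq-R}
R=\Theta(\partial_1,\partial_2)-\alpha_t(\theta_1^\sharp,\theta_2^\sharp).
\end{equation}
The norm defined by $\omega=\omega_t$ is uniformly equivalent to the one induced from $\CC^d$.

(a) On a compact set away from the poles, $s$ is bounded below. Write $\theta_j=\iota_{\xi_j}\Sigma$, so that $|\xi_j|_\omega$ is bounded. Formula (\ref{eq-sharp}), with $h=|\epsilon|\omega$, gives $|\theta_j^\sharp|_\omega\leq2s^{-1}|\xi_j|_\omega$. This also holds when $\epsilon=0$, since then $\theta_j^\sharp=s^{-1}\xi_j$. In the equation
\[
s\,\iota_{\theta_j^\sharp}\Sigma=\theta_j-\epsilon\,\iota_{\theta_j^\sharp}\omega,
\]
the last term is thus of the form $\Re\sum y_idx_i$ with bounded $y_i$. Hence $\theta_j^\sharp$ is the real part of a combination, with bounded coefficients, of the finitely many holomorphic vector fields $\sigma^{-1}\lambda_k$ and $\sigma^{-1}dx_i$.

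The flows of these fields preserve the singular locus, so the fields preserve its ideal $(f_1(x),\dots,f_l(x))$. It follows that $\log\sum|f_i|^2$ has bounded derivative along horizontal curves. These curves have bounded speed in $\CC^d$, and so cannot reach the singular locus in finite time. This proves (a). It also shows that $\theta_1(\theta_2^\sharp)$, and hence $R$, is bounded away from the poles.

(b) Near a pole take $h=|\epsilon|\omega$. At a point $p$ over $t$, apply Lemma \ref{lem-loj} with $s=|c(t)|$ to each $\lambda_k$. We get $\lambda_k=y_k+\iota_{\zeta_k}\sigma$, where $\zeta_k:=\sigma^{-1}(\lambda_k-y_k)$. This yields decompositions $\theta_j=\theta_j'+\iota_{\xi_j}\Sigma$ at $p$ with
\begin{equation}\label{eq-decomposition}
|\theta_j'|_\omega\leq Cs^{e-1},\qquad|\xi_j|_\omega\leq Cs^e,\qquad|\Sigma(\xi_1,\xi_2)|\leq Cs^{e-1}.
\end{equation}
For the last bound, write $\sigma(\zeta_k,\zeta_l)=\lambda_k(\zeta_l)-y_k(\zeta_l)$. The first term is $O(1+|y_l|)$, because the functions $\lambda_k(\sigma^{-1}\lambda_l)$ and $\lambda_k(\sigma^{-1}dx_i)$ are bounded. The second is $O(s^{2e-1})$. By (\ref{eq-linear}) and (\ref{eq-R}), $|R|\leq Cs^{e-2}$. This is integrable near the pole.

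(c) The resolution is projective. So there is a smooth function $\rho$ on the regular locus, such that $dd^c\rho$ extends smoothly to the resolution and $\tilde\omega:=\omega+dd^c\rho$ is K\"ahler on the resolved fibers over $D$. One takes a small multiple of $\log\|s_E\|^2$, for an exceptional divisor $E$ with $-E$ relatively ample and a suitable Hermitian metric. Fix $\rho$, independently of $K$. Given $K$, let $\chi$ be a smooth function with compact support in the regular locus, equal to $1$ near $K$. For $\delta>0$ set
\[
\Xi:=dd^c((1-\chi)\rho),\qquad\Theta_K:=\Theta-\delta\,\Xi.
\]
On the fibers, $\Theta_K=-h+s\Sigma$, where $h=(|\epsilon|-\delta)\omega+\delta\tilde\omega-\delta\,dd^c(\chi\rho)$. The form $dd^c(\chi\rho)$ has compact support in the regular locus. So for $\delta$ small enough, depending on $K$, we have
\begin{equation}\label{eq-h}
\tfrac14\omega+\delta\tilde\omega\leq h\leq2\omega+\delta\tilde\omega,\qquad|\delta\,\iota_{\partial_j}\Xi|_h\leq1,\qquad|\delta\,\Xi(\partial_1,\partial_2)|\leq1.
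\end{equation}
In particular $\Theta_K$ is symplectic on the resolved fibers. From now on, constants are independent of $K$ and $\delta$.

The forms $\theta_j$ are smooth on the resolution, so $|\theta_j|_h\leq C\delta^{-1/2}$. By (\ref{eq-R}) and (\ref{eq-h}),
\[
|R_K|\leq C/\delta.
\]
For a second bound, use the decompositions (\ref{eq-decomposition}), adding $-\delta\,\iota_{\partial_j}\Xi$ to $\theta_j'$. The fields $\sigma^{-1}\lambda_k$ and $\sigma^{-1}dx_i$ lift to the resolution, so $|\xi_j|_{\tilde\omega}\leq Cs^{e-1}$. Hence $m_j\leq C(s^{e-1}+\delta^{1/2}s^{-2})$, and (\ref{eq-linear}) gives
\[
|R_K|\leq C(s^{e-2}+\delta s^{-4}).
\]
This holds on the regular locus, and by continuity on the whole resolved fiber. Use the first bound for $s\leq\sqrt\delta$ and the second for $s\geq\sqrt\delta$:
\[
\|R_K\|_D\leq C\int_0^{\sqrt\delta}\frac{s\,ds}{\delta}+C\int_{\sqrt\delta}^1(s^{e-1}+\delta s^{-3})\,ds\leq C(1+1/e).\qedhere
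\]
\end{proof}

\begin{prop}\label{prop-vanishing}
The element $z$ is trivial. Hence $[\mathbb G]=0$.
\end{prop}

\begin{proof}
Fix $b\in\partial D$, and identify $X_b^+$ with $X_b^-$ by an equivariant marked isomorphism. Let $\gamma_r$ be the radial segment from $0$ to $e^{2\pi ir}b$, followed by the arc of $\partial D$ returning to $b$ through the angle $2\pi r$. These paths sweep out the closure of $Q\setminus D$ once. The horizontal lift of $\gamma_r$ starting at a regular point of $X_0$ exists for a short time, and then for all time by Lemma \ref{lem-estimates}(a). Since $\alpha_0=\omega_0$, we get $Z$-equivariant open symplectic embeddings
\[
\psi_r:(X_{0,\reg},\omega_0)\to(X_{b,\reg},\alpha_b).
\]
Let $T^\pm$ be the holonomy of $\X^\pm$ around $\partial D$, in the direction of these arcs. Then $\psi_1=T^+\psi_0$. The local equivariant isomorphisms between $\X^+$ and $\X^-$ preserve $\Theta$. So $T^+=T^-z$, after replacing $z$ by its inverse if necessary.

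Let $V\Subset X_{0,\reg}$ be open and $z$-invariant. Lemma \ref{lem-curvature} gives a compactly supported Hamiltonian diffeomorphism $\phi_1$ of $X_{b,\reg}$, with $\phi_1\psi_0=\psi_1$ on $V$ and $\|\phi_1\|\leq2\|R\|_Q$. Choose a compact set $K\subset\X^-_\reg|_D$ containing the support of its Hamiltonian and the horizontal lifts of $\partial D$ starting in $\psi_0(\overline V)$. Let $M$ be the resolution of $X_b$, with the symplectic form $\Theta_K$. Then $\psi_0$ embeds $V$ symplectically in $M$, and $\phi_1$ extends to a Hamiltonian diffeomorphism of $M$ with the same bound.

Let $\phi_2$ be the holonomy of $\Theta_K$ around $\partial D$. It agrees with $T^-$ on $\psi_0(V)$. By Lemmas \ref{lem-curvature} and \ref{lem-estimates}(c), it is Hamiltonian and $\|\phi_2\|\leq2C_0$. On $V$ we have
\[
\phi_1\psi_0=T^+\psi_0=T^-\psi_0z=\phi_2\psi_0z.
\]
So $\phi:=\phi_2^{-1}\phi_1$ satisfies $\phi\psi_0=\psi_0z$ on $V$, and $\|\phi\|\leq2\|R\|_Q+2C_0$. This bound is finite and independent of $V$. If $z\neq1$, then $X_0$ is uniruled, by Proposition \ref{prop-uniruled}. This is impossible, since $\sigma_0^n$ is a nonzero holomorphic form of top degree on the resolution of $X_0$.
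\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-main}}]
By Proposition \ref{prop-vanishing}, the Kuranishi families $\X_i$ glue $G$-equivariantly to a marked family $\pi$ over $\fM^0$. In particular $\mathcal Aut_0(\pi)$ is constant. Do this for every component.

By (A), a marked family over an analytic space $B$ is locally isomorphic to the pullback of $\pi$ via its classifying morphism. The local marked isomorphisms form a torsor under the pullback of $\mathcal Aut_0(\pi)$, and twisting the pulled back family by this torsor recovers the given one. This is the universal property. A second family over $\fM^0$ with this property is locally isomorphic to $\pi$, so it is the twist of $\pi$ by a $G$-torsor. That torsor is trivial, by Lemma \ref{lem-local-systems}.
\end{proof}

\begin{rem}\label{rem-rank}
The existence assertion holds in rank $3$ as well. Each variety then has a single unit K\"ahler class, so $\fM^0$ is a Hausdorff Riemann surface, by Lemma \ref{lem-limit}(b). If it is compact, then $P$ maps it isomorphically onto the conic $\Omega$, and the proof above applies with $\kappa=P^{-1}$. Otherwise it is homotopy equivalent to a graph. Its fundamental group is then free, so the outer action on $G$ lifts to an action. The gluing obstruction lies in $H^2$ of a local system with fiber $Z$, and this group vanishes.
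\end{rem}

\begin{proof}[{\bf Proof of Theorem \ref{thm-polarized}}]
The isotropy groups of the universal covering are the kernels of the homomorphisms from the isotropy groups of $\mathcal S$ to $\pi_1(\mathcal S)$ \cite{N}. Let $z$ belong to such a kernel, at a point with fiber $X$. There is a continuous map from a closed disc $\Delta$ to $\mathcal S$, whose boundary is the loop defined by $z$. We must show that $z$ acts trivially on $X$.

We may assume that the fibers are smooth. Indeed, replace $\mathcal S$ by the weak normalization of its reduction, which does not change the topological stack. The transition maps between product charts lift fiberwise to the resolutions. By functoriality, the lifts are holomorphic after pullback to a resolution of the base. By weak normality, they are holomorphic. So the resolutions form a smooth family. Near the image of $\Delta$, it is polarized by a high power of the given polarization twisted by exceptional divisors.

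A power of the polarization embeds the family over $\Delta$ in a $\PP^N$-bundle. Over $\partial\Delta$ this bundle is the mapping torus of $z\in PGL_{N+1}$. Choose a $z$-invariant Fubini-Study metric. The resulting reduction of the structure group to $PU(N+1)$ extends over $\Delta$, since $PGL_{N+1}/PU(N+1)$ is contractible. Trivialize the reduced bundle. We get a family of complex submanifolds of $\PP^N$ over $\Delta$, given on the boundary by $\tau\mapsto g_\tau(X)$, where $g_\tau$ is a path in $PU(N+1)$ from $1$ to $z$. Approximate it by a smooth family of symplectic submanifolds with boundary of the same form. Let $\Theta$ be the pullback of the Fubini-Study form to the total space.

The holonomy around $\partial\Delta$ is Hamiltonian, by Lemma \ref{lem-curvature}. On the other hand, $g_\tau$ is a Hamiltonian isotopy of $\PP^N$. In the trivialization $(\tau,x)\mapsto g_\tau x$ we therefore have $\Theta=\omega_{FS}|_X+d\tau\wedge dH_\tau$, for some functions $H_\tau$ on $X$. So the holonomy is the composition of $z$ with a Hamiltonian diffeomorphism. Hence $z$ is Hamiltonian. As $X$ is not uniruled, Proposition \ref{prop-uniruled}, applied with $M=X$, gives $z=1$.
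\end{proof}

\end{document}
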